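\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[ruled,linesnumbered]{algorithm2e}
\usepackage[colorlinks]{hyperref}

\newcommand{\F}{\mathbb{F}}
\newcommand{\RM}{\mathsf{RM}}
\newcommand{\TRM}{\mathsf{TRM}}
\newcommand{\Dec}{\mathsf{Dec}}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}

\begin{document}
\title{Tensor Reed-Muller Codes: A Short Proof of Capacity\\ with Quasilinear Decoding Time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Tensor Reed-Muller code $\TRM(r_1,m_1;\dots;r_t,m_t)$ is the tensor product of the Reed-Muller codes $\RM(r_1,m_1),\dots,\RM(r_t,m_t)$. Abbe, Sandon and Sprumont proved that suitable codes of this form achieve capacity on the binary symmetric channel with quasilinear decoding time.

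We give a short proof of their theorem, with a better error bound. For every constant rate below capacity and every $t\geq 3$, we obtain a code of length $\Theta(n)$ with two decoders:
\begin{itemize}
\item The first takes time $O(n\log\log n)$ and fails with probability $n^{-\omega(\log n)}$.
\item The second takes time $O(n\log n)$ and fails with probability $2^{-n^{1/2-o(1)}}$.
\end{itemize}
The proof rests on the fact that a Tensor Reed-Muller code lies inside a Reed-Muller code with the same minimum distance. After a table look-up on the rows, the classical recursive decoder for Reed-Muller codes does all the remaining work, and its failure probability is controlled by a union bound.
\end{abstract}

\section{Introduction}

Reed-Muller (RM) codes \cite{Reed,Muller} consist of the truth tables of low-degree polynomials over $\F_2$. They achieve capacity on the binary symmetric channel \cite{AS}, but the proofs of this fact do not supply an efficient decoder. Abbe, Sandon and Sprumont \cite{ASS} showed that capacity can be reached with quasilinear decoding time by tensor products of RM codes, which they call \emph{Tensor Reed-Muller codes}. The purpose of this paper is to give a simpler proof of their main theorem. We prove it in the following stronger form.

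\begin{theorem}\label{main}
Fix a noise probability\footnote{For $p>\frac12$, first complement the received word. For $p=\frac12$, no rate is below capacity.} $p\in(0,\frac12)$ and a rate $R<1-h(p)$. For every large enough $n$ and every $t\geq3$, there is an explicit code $\TRM(r_1,m_1;\dots;r_t,m_t)$ of length between $n$ and $2n$ and of rate $R\pm o(1)$ that has both of the following decoders for $p$-noisy errors:
\begin{enumerate}
\item A decoder with worst-case runtime $O(n\log\log n)$ and failure probability at most $n^{-\omega(\log n)}$.
\item A decoder with worst-case runtime $O(n\log n)$ and failure probability at most $2^{-n^{\frac12-o(1)}}$.
\end{enumerate}
\end{theorem}

Theorem 1 of \cite{ASS} consists of the first item for $t=3$, and of the second item for $t\geq4$ with the weaker bound $2^{-n^{\frac12-\frac1{2(t-2)}-o(1)}}$. Our approach also gives the following guarantee for adversarial errors.

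\begin{theorem}\label{adversarial}
Every Tensor Reed-Muller code $C$ of length $n$ can be decoded from $\lceil d_{\min}(C)/2\rceil-1$ adversarial errors in time $O(n\log n)$.
\end{theorem}

This removes a factor $\max_i2^{m_i-r_i}$ from the decoding radius in \cite[Theorem 2]{ASS}.

\subsection{Previous Work}

At constant rates, RM codes were first shown to achieve capacity on the erasure channel \cite{KKMPSU}. On general symmetric channels, Reeves and Pfister \cite{RP} settled the bit error, and Abbe and Sandon settled the block error:

\begin{theorem}[\cite{AS}]\label{capacity}
Fix $p\in(0,\frac12)$ and $R<1-h(p)$, and suppose that $\RM(r,m)$ has rate $R\pm o(1)$ as $m\to\infty$. If a uniformly random codeword is corrupted by $p$-noisy errors, then maximum-likelihood decoding fails with probability at most $2^{-2^{\Omega(\sqrt m)}}$.
\end{theorem}

This theorem makes no claim about running time. Like \cite{ASS}, we apply it only to a code of length $O(\log n)$. Pfister \cite{Pfister} recently found a much shorter proof of it, which we include in Appendix \ref{appendix} for completeness.

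On the algorithmic side, it has long been known that RM codes of length $n$ can be decoded up to half their minimum distance with $O(n\log n)$ operations. This is done by the recursive decoders of Litsyn \cite{Litsyn}, Kabatyanskii \cite{Kab}, and Schnabl and Bossert \cite{SB}; see also Dumer \cite{Dumer}. We prove the version that we need in Lemma \ref{recursive}. It is also known that a product of RM codes is a subcode of a longer RM code \cite{SA,JFMH}, and such products have been decoded by successive cancellation \cite{CJL}.

Reducing the noise in stages along a product code is an idea of Elias \cite{Elias}, and starting from a short capacity-achieving code decoded by brute force is an idea of Forney \cite{Forney}. Other capacity results for tensor codes appear in \cite{PR,PSZ}. The closest work to ours is \cite{ASS}, from which we take the codes (up to minor changes of parameters), the look-up table, and the plan of decoding at three scales. Our contribution is the observation that the subcode property and the recursive decoder can replace everything that follows the table look-up.

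\subsection{Proof Techniques}

The first factor of the code has length $\Theta(\log n)$ and rate about $R$. The second has length $\Theta(\log^{10}n)$. All factors after the first have degree slightly above half their number of variables, so their rates are close to $1$ and their distances are roughly the square roots of their lengths.

Call a line along the first axis a \emph{row}, and a plane along the first two axes a \emph{slice}. We forget the separate degree constraints and keep only the total degree. Then each row, each slice and the entire tensor are codewords of ordinary RM codes, and we decode them in that order:
\begin{itemize}
\item Rows are decoded by table look-up. By Theorem \ref{capacity}, a row is then wrong with probability smaller than any inverse power of $\log n$.
\item Slices are decoded up to half the distance. A slice can fail only if it contains at least $\log^3n$ wrong rows, which has probability at most $2^{-\log^3n}$. Stopping here gives the first decoder.
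\item The entire tensor is decoded up to half the distance. This can fail only if $n^{1/2-o(1)}$ slices are wrong, which has probability at most $2^{-n^{1/2-o(1)}}$.
\end{itemize}
The last two steps use the same algorithm and the same union bound.

For comparison, the second step in \cite{ASS} uses the decoder of Saptharishi, Shpilka and Volk \cite{SSV}. That decoder is too slow to run on every column, so it is combined with a codeword test and a counter, and the counter needs its own probabilistic analysis. The third step in \cite{ASS} uses a new decoder for arbitrary tensor codes, built on a recursive erasure decoder. We need none of these components. (The result of \cite{ASS} on products of arbitrary linear codes is a separate theorem, which we neither use nor reprove.)

\section{Notation and Preliminaries}

Logarithms are in base $2$, and $h$ is the binary entropy function. A $p$-noisy error $z\sim p$ is a binary vector whose entries are independently equal to $1$ with probability $p$. Runtimes are measured in the usual RAM model, where an array access or an arithmetic operation on $O(\log n)$-bit integers takes one step (see also Remark \ref{bits}).

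\subsection{Reed-Muller Codes}

For $0\leq r\leq m$, the code $\RM(r,m)$ is the set of functions $\F_2^m\to\F_2$ of degree at most $r$. Its minimum distance is $2^{m-r}$. Writing a polynomial as $u+x_1v$, where $u$ and $v$ do not involve $x_1$, shows that for $0<r<m$,
\begin{equation}\label{plotkin}
\RM(r,m)=\big\{(u,u+v):u\in\RM(r,m-1),\ v\in\RM(r-1,m-1)\big\}.
\end{equation}
The rate of $\RM(r,m)$ is $\rho(r,m):=\Pr[\mathrm{Bin}(m,\frac12)\leq r]$. The standard bound $\binom mj\leq 2^m/\sqrt m$ and Hoeffding's inequality give, respectively,
\begin{equation}\label{rates}
\rho(r,m)-\rho(r-1,m)\leq\frac1{\sqrt m}
\qquad\text{and}\qquad
\rho\Big(\Big\lceil\frac m2+m^{3/4}\Big\rceil,m\Big)\geq1-e^{-2\sqrt m}.
\end{equation}

\subsection{Tensor Reed-Muller Codes}

Take $t$ disjoint groups of variables, of sizes $m_1,\dots,m_t$, and integers $0\leq r_i\leq m_i$. Put $m:=\sum_im_i$ and $r:=\sum_ir_i$. The code $C=\TRM(r_1,m_1;\dots;r_t,m_t)$ is the space of functions $\F_2^m\to\F_2$ spanned by the monomials that contain, for each $i$, at most $r_i$ variables of group $i$. It has length $2^m$ and rate $\prod_i\rho(r_i,m_i)$.

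A \emph{row} is a subset of $\F_2^m$ obtained by fixing all variables outside the first group. A \emph{slice} is obtained by fixing all variables outside the first two groups. The slices partition $\F_2^m$, and each slice is partitioned into rows. Counting the total degree in the free variables, we see that every $c\in C$ satisfies
\begin{equation}\label{inclusion}
c|_{\text{row}}\in\RM(r_1,m_1),\qquad
c|_{\text{slice}}\in\RM(r_1+r_2,m_1+m_2),\qquad
c\in\RM(r,m)
\end{equation}
for every row and every slice.

\section{Helpful Lemmas}

We begin with the classical recursive decoder \cite{Litsyn,Kab,SB}.

\begin{lemma}\label{recursive}
For all $0\leq r\leq m$, there is an $O(m2^m)$-time algorithm $\Dec_{r,m}$ that recovers any codeword of $\RM(r,m)$ from fewer than $2^{m-r-1}$ errors.
\end{lemma}

\begin{proof}
In this proof we write the bits $0,1$ as $1,-1$, so that the pair in (\ref{plotkin}) becomes $(u,uv)$. Operations on vectors are entrywise, and $\sgn(0):=1$. For real numbers $a,b$, let
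\[
a\star b:=\frac{|a+b|-|a-b|}2=\sgn(ab)\min\{|a|,|b|\}.
\]
Then $a\star b=ab$ for $a,b\in\{\pm1\}$, and $|a\star b-a'\star b'|\leq|a-a'|+|b-b'|$ by the triangle inequality. The decoder is Algorithm \ref{algrm}.

\begin{algorithm}[ht]
\DontPrintSemicolon
\caption{The recursive decoder $\Dec_{r,m}$}\label{algrm}
\KwIn{A real vector $y$ of length $2^m$.}
\KwOut{A vector in $\{\pm1\}^{2^m}$.}
If $r=0$, return the constant vector with entries $\sgn(\sum_xy_x)$.\;
If $r=m$, return $\sgn(y)$.\;
Split $y$ into its two halves $(y^0,y^1)$.\;
$\hat v\leftarrow\Dec_{r-1,m-1}(y^0\star y^1)$.\;
$\hat u\leftarrow\Dec_{r,m-1}\big(\frac12(y^0+\hat vy^1)\big)$.\label{average}\;
Return $(\hat u,\hat u\hat v)$.\;
\end{algorithm}

We show by induction on $m$ that for every $c\in\RM(r,m)$ and every real vector $y$,
\begin{equation}\label{claim}
\|y-c\|_1<2^{m-r}\quad\Longrightarrow\quad\Dec_{r,m}(y)=c.
\end{equation}
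This suffices, because each bit error contributes $2$ to $\|y-c\|_1$.

If $r=0$, then $c$ is constant and the average of $y$ is at distance less than $1$ from that constant. If $r=m$, then $|y_x-c_x|<1$ for every $x$. In both cases the returned signs are correct. Otherwise, write $c=(u,uv)$ as in (\ref{plotkin}). Since $u\star(uv)=v$, we have
\[
\|y^0\star y^1-v\|_1\leq\|y^0-u\|_1+\|y^1-uv\|_1=\|y-c\|_1<2^{(m-1)-(r-1)},
\]
so $\hat v=v$ by induction. Next,
\[
\big\|\tfrac12(y^0+vy^1)-u\big\|_1\leq\tfrac12\|y^0-u\|_1+\tfrac12\|y^1-uv\|_1<2^{(m-1)-r},
\]
so $\hat u=u$ by induction. This proves (\ref{claim}).

The recursion has depth at most $m$, and each level takes $O(2^m)$ operations. If the input has entries $\pm1$, then the entries at depth $j$ are multiples of $2^{-j}$ in $[-1,1]$, so they are stored exactly with $O(m)$ bits.
\end{proof}

The next lemma bounds the failure probability of this decoder when errors come in rare, independent blocks. Nothing is assumed about the errors inside a block.

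\begin{lemma}\label{blocks}
Let $c\in\RM(r,m)$, and partition the coordinates into blocks of size $2^b$. Let $y$ be a random binary word, and call a block \emph{wrong} if $y$ differs from $c$ somewhere on it. If the blocks are wrong independently, each with probability at most $2^{-m-1}$, then
\[
\Pr\big[\Dec_{r,m}(y)\neq c\big]\leq2^{-2^{m-r-b-1}}.
\]
\end{lemma}

\begin{proof}
By Lemma \ref{recursive}, a failure requires at least $k:=\lceil2^{m-r-b-1}\rceil$ wrong blocks. There are at most $2^{mk}$ sets of $k$ blocks, and each consists entirely of wrong blocks with probability at most $2^{-(m+1)k}$. The union bound gives $2^{-k}$.
\end{proof}

\section{Decoding Tensor Reed-Muller Codes from Adversarial Errors}

\begin{proof}[Proof of Theorem \ref{adversarial}]
By (\ref{inclusion}), we have $C\subseteq\RM(r,m)$. The code $C$ also contains a monomial of degree $r$, which has weight $2^{m-r}$. Hence $d_{\min}(C)=2^{m-r}$, and by Lemma \ref{recursive}, $\Dec_{r,m}$ is the required decoder.
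\end{proof}

\section{Decoding Tensor Reed-Muller Codes from Random Errors}

We now prove Theorem \ref{main} with explicit parameters. As in \cite{ASS}, we may assume that $t\leq\sqrt{\log n}$, since appending factors $\RM(0,0)=\F_2$ raises $t$ without changing the code.

\begin{theorem}\label{formal}
Fix $p\in(0,\frac12)$ and $R<1-h(p)$. Let $n$ be large, let $3\leq t\leq\sqrt{\log n}$, and put $m:=\lceil\log n\rceil$. Choose the parameters as follows:
\begin{itemize}
\item $m_1:=\lceil\log\log n-3\rceil$ and $m_2:=\lceil10\log\log n\rceil$.
\item $m_3,\dots,m_t$ are as equal as possible, with sum $m-m_1-m_2$.
\item $r_1\geq0$ is the least integer with $\rho(r_1,m_1)\geq R$, and $r_i:=\lceil m_i/2+m_i^{3/4}\rceil$ for $i\geq2$.
\end{itemize}
Then $C:=\TRM(r_1,m_1;\dots;r_t,m_t)$ has length $2^m\in[n,2n)$ and rate $R\pm o(1)$. For every $c\in C$, Algorithm \ref{algtrm} behaves as follows on input $c+z$ with $z\sim p$:
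\begin{enumerate}
\item Its first two passes take time $O(n\log\log n)$ and produce $c$ with probability $1-n^{-\omega(\log n)}$.
\item Its three passes take time $O(n\log n)$ and produce $c$ with probability at least $1-2^{-n^{\frac12-o(1)}}$.
\end{enumerate}
\end{theorem}

\begin{algorithm}[ht]
\DontPrintSemicolon
\caption{Decoding a Tensor Reed-Muller code}\label{algtrm}
\KwIn{A word $y:\F_2^m\to\F_2$.}
\KwOut{The word $y$ after pass 2 (first decoder) or after pass 3 (second decoder).}
Replace each row of $y$ by a nearest codeword of $\RM(r_1,m_1)$, using a look-up table.\;
Apply $\Dec_{r_1+r_2,\,m_1+m_2}$ to each slice of $y$.\;
Apply $\Dec_{r,m}$ to all of $y$, where $r=r_1+\dots+r_t$.\;
\end{algorithm}

\begin{proof}
\emph{Parameters.} By (\ref{rates}), the first factor has rate $R+o(1)$. For $i\geq3$ we have $m_i\geq\frac12\sqrt{\log n}$. So, again by (\ref{rates}), the product of the remaining rates is at least
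\[
1-\sum_{i=2}^te^{-2\sqrt{m_i}}\geq1-e^{-2\sqrt{m_2}}-\sqrt{\log n}\cdot e^{-(\log n)^{1/4}}=1-o(1).
\]
Thus $C$ has rate $R\pm o(1)$. Since $\min_{i\geq2}m_i\to\infty$ and $r_1\leq m_1=o(m)$, we also have
\begin{equation}\label{half}
r_2=\big(\tfrac12+o(1)\big)m_2\qquad\text{and}\qquad r=\big(\tfrac12\pm o(1)\big)m.
\end{equation}

\emph{Pass 1.} The table maps a word $w$ to $w+e$, where $e$ is the lexicographically first vector of minimum weight in the coset $w+\RM(r_1,m_1)$. This is a maximum-likelihood decoder, and its success depends on the noise alone, not on the sent codeword. By (\ref{inclusion}) and Theorem \ref{capacity}, after pass 1 each row is wrong with probability at most
\[
2^{-2^{\Omega(\sqrt{m_1})}}\leq2^{-(m_1+m_2)-1},
\]
where the inequality holds for large $n$ because $m_2=O(m_1)$. The rows are wrong independently, since each depends only on its own noise.

\emph{Pass 2.} By (\ref{inclusion}), we can therefore apply Lemma \ref{blocks} to each slice, with the code $\RM(r_1+r_2,m_1+m_2)$ and with the rows as blocks. By (\ref{half}) and $r_1\leq m_1$, the top exponent in that lemma is
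\[
(m_1+m_2)-(r_1+r_2)-m_1-1\geq m_2-r_2-m_1-1=\big(4-o(1)\big)\log\log n.
\]
So after pass 2, each slice is wrong with probability at most $2^{-\log^3n}$. There are fewer than $2n$ slices, so all of them are correct except with probability $2n\cdot2^{-\log^3n}=n^{-\omega(\log n)}$.

\emph{Pass 3.} After pass 2, each slice still depends only on its own noise, so the slices are wrong independently. Since $2^{-\log^3n}\leq2^{-m-1}$, we can apply Lemma \ref{blocks} to $c\in\RM(r,m)$, with the slices as blocks. By (\ref{half}), the top exponent is now
\[
m-r-(m_1+m_2)-1=\big(\tfrac12-o(1)\big)\log n.
\]
So pass 3 fails to produce $c$ with probability at most $2^{-n^{\frac12-o(1)}}$.

\emph{Runtime.} A row has length $2^{m_1}\leq\frac14\log n$, so the table has at most $n^{1/4}$ entries, and exhaustive search builds it in time $n^{1/2+o(1)}$. Pass 1 thus takes time $O(n)$. By Lemma \ref{recursive}, pass 2 takes time $O((m_1+m_2)2^m)=O(n\log\log n)$ and pass 3 takes time $O(m2^m)=O(n\log n)$. These bounds hold for every input.
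\end{proof}

\begin{remark}
The error analysis used only the values of $m_1$ and $m_2$, the rate of the first factor, the estimate $m=(1+o(1))\log n$, and (\ref{half}). Both error bounds therefore also hold for the exact codes of \cite[Theorem 6]{ASS}.
\end{remark}

\begin{remark}\label{bits}
For fixed $t$, numbers of constant size are enough to obtain the bounds of \cite{ASS}. In line \ref{average} of Algorithm \ref{algrm}, round each average away from zero to a multiple of $1/q$, where $q:=10t$. An entry of the correct sign moves no further from its target. An entry of the wrong sign was already at distance more than $1$, so its distance grows by a factor of at most $2^{\varepsilon}:=1+1/q$. For inputs with entries in $[-1,1]$, the same induction then proves (\ref{claim}) with $2^{(1-\varepsilon)(m-r)}$ in place of $2^{m-r}$. As $\varepsilon\leq\frac1{5t}$, the bound $2^{-\log^3n}$ for pass 2 still holds, and the bound for pass 3 becomes $2^{-n^{\frac12-\frac1{10t}-o(1)}}$.
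\end{remark}

\appendix
\section{Pfister's Proof of Theorem \ref{capacity}}\label{appendix}

Theorem \ref{capacity} is a black box in \cite{ASS}, and a reader who accepts it can skip this appendix. The argument below is that of Pfister \cite{Pfister}, who builds on \cite{AS,camellia}. We specialize it to the binary symmetric channel and phrase it as a majority vote. It uses the following Chernoff-type bound.

\begin{lemma}[The read-$K$ tail bound \cite{GLSS}]\label{readk}
Let $W_1,\dots,W_M$ be $\{0,1\}$-valued functions of a family of independent random variables, and suppose that each of these variables is an argument of at most $K$ of the functions. Then $W:=\sum_jW_j$ satisfies $\Pr[W\geq\mathbb{E}W+\eta M]\leq e^{-2\eta^2M/K}$ for all $\eta>0$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{capacity}]
Put $\delta:=(1-h(p)-R)/3$ and $s:=\lfloor\delta\sqrt m\rfloor$. Let $X$ be a uniformly random codeword and let $Y:=X+Z$ with $Z\sim p$. The restriction of the code to a linear subspace $V\subseteq\F_2^m$ of codimension $s$ has rate
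\[
\rho(r,m-s)\leq\rho(r+s,m)\leq R+2\delta
\]
for large $m$, by (\ref{rates}). The Shannon entropies thus satisfy $H(Y_V)\leq H(X_V)+H(Z_V)\leq(1-\delta)|V|$. The law of $Y_V$ is invariant under translations by $V$, so the chain rule gives $H(Y_V)\geq|V|\cdot H(Y_0\mid Y_{V\setminus\{0\}})$. Hence
\[
H(X_0\mid Y_{V\setminus\{0\}})=H(Y_0\mid Y_{V\setminus\{0\}},Z_0)\leq1-\delta.
\]

Let $V$ vote for the more likely value of $X_0$ given $Y_{V\setminus\{0\}}$, using its own fair coin to break ties, and let $W_V$ be the indicator that this vote is wrong. Since $\min\{a,1-a\}\leq h(a)/2$ for $a\in[0,1]$, we have $\mathbb{E}W_V\leq(1-\delta)/2$. Adding a codeword $c$ to $Y$ shifts each posterior law of $X_0$ by $c_0$. So the joint law of the $W_V$ is the same for all values of $X$, and we may condition on $X=0$. Then $W_V$ is a function of $Z_{V\setminus\{0\}}$ and the coin of $V$.

Each nonzero point lies in a fraction $(2^{m-s}-1)/(2^m-1)\leq2^{-s}$ of the subspaces $V$. By Lemma \ref{readk} with $\eta=\delta/2$, at least half of the votes are wrong with probability at most $\exp(-\delta^22^{s-1})$. By translation, the same rule decodes every coordinate. This recovers $X$ except with probability $2^m\exp(-\delta^22^{s-1})=2^{-2^{\Omega(\sqrt m)}}$, and maximum-likelihood decoding does at least as well.
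\end{proof}

\end{document}
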